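\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Tr}{\mathcal{T}^{\mathrm r}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kantorovich duality without semicontinuity]{Kantorovich duality for general transport costs without semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Duality, weak optimal transport, measurable costs, capacitability, transport inequalities}
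\subjclass[2020]{49Q22, 28A05, 60E15}

\begin{abstract}
We study the Kantorovich duality of Gozlan, Roberto, Samson and Tetali for cost functions $c(x,p)$ that are merely Borel measurable. We compute the dual value for every such cost, which gives a necessary and sufficient condition for duality. We then remove lower semicontinuity from the theorem of Beiglb\"ock, Pammer, Riess and Schrott on duality with dual attainment, and we prove duality for Marton's costs built on any almost everywhere finite Borel function. These results contain the duality theorems of Kellerer and of Beiglb\"ock and Schachermayer for classical Borel costs. The unrestricted analogues of those two theorems are false, as we show by explicit examples.
\end{abstract}

\maketitle

\section{Introduction}

The Kantorovich duality formula expresses an optimal transport cost as a supremum over test functions. For a classical cost $\omega:X\times Y\to[0,\infty]$ on a product of Polish spaces, it is known in two different situations. In the first, $\omega$ is lower semicontinuous, and the formula follows from compactness and convex analysis. In the second, $\omega$ is only Borel measurable but is not too large. Kellerer \cite[Theorem 2.14]{Kel84} proved duality when $\omega(x,y)\le a(x)+b(y)$ with $a,b$ integrable, and Beiglb\"ock and Schachermayer \cite{BS11} extended it to costs that are finite $\mu\otimes\nu$-almost everywhere. For an arbitrary Borel cost there may be a gap. Beiglb\"ock, L\'eonard and Schachermayer \cite{BLS12} showed that the dual value is then the limiting cost of transporting a mass $1-\eps$.

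Motivated by the work of Marton \cite{Mar96} on concentration of measure, Gozlan, Roberto, Samson and Tetali \cite{GRST17} introduced the general, or weak, transport costs
\[
\Tc_c(\nu|\mu)=\inf\left\{\int c(x,p_x)\,\mu(dx)\ ;\ \int p_x\,\mu(dx)=\nu\right\},
\]
where $c$ is a function of a point and of a probability measure. Their main theorem is the formula
\begin{equation}\label{eq:dual}
\Tc_c(\nu|\mu)=\sup_\varphi\left\{\int R_c\varphi\,d\mu-\int\varphi\,d\nu\right\},\qquad R_c\varphi(x)=\inf_p\left\{\int\varphi\,dp+c(x,p)\right\},
\end{equation}
for costs that are convex in $p$ and satisfy several continuity assumptions. These assumptions were reduced to joint lower semicontinuity by Alibert, Bouchitt\'e and Champion \cite{ABC19} on compact spaces, and by Backhoff-Veraguas, Beiglb\"ock and Pammer \cite{BBP19} on Polish spaces. The most general result we know is due to Beiglb\"ock, Pammer, Riess and Schrott \cite[Theorem 1.2]{BPRS25}. They prove \eqref{eq:dual} for Borel costs that are convex and lower semicontinuous in $p$ for a weak topology. They also show that the supremum is attained under two further conditions, an upper bound and a continuity property under conditioning.

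All these results belong to the first situation. They do not contain Kellerer's theorem, since $p\mapsto\int\omega(x,y)\,p(dy)$ is not weakly lower semicontinuous for a general Borel $\omega$. The purpose of this paper is to treat the second situation. We prove three theorems.
\begin{itemize}[leftmargin=*]
\item Theorem \ref{thm:general} computes the right hand side of \eqref{eq:dual} for \emph{every} Borel cost. Duality turns out to be equivalent to lower semicontinuity of the optimal cost for a weighted total variation norm.
\item Theorem \ref{thm:attain} shows that, under the two further conditions of \cite{BPRS25}, duality and dual attainment hold \emph{without lower semicontinuity}. Convexity is understood as Jensen's inequality, which is necessary. This contains Kellerer's theorem.
\item Theorem \ref{thm:finite} proves duality, with no integrability assumption, for a class of costs that includes $\alpha(\int\omega(x,y)\,p(dy))$. Here $\omega$ is any almost everywhere finite Borel function and $\alpha$ is any finite convex nondecreasing function. This contains the duality theorem of \cite{BS11}.
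\end{itemize}

One would like to go further and prove \eqref{eq:dual} for all bounded convex Borel costs, or even for all finite ones. This is impossible. We give a bounded cost with a duality gap which is the sum of a cost covered by \cite{BBP19} and of a cost covered by \cite{Kel84}. We also give a finite convex cost with a gap which is continuous in $p$ for the total variation norm. The conditions of Theorems \ref{thm:attain} and \ref{thm:finite} therefore cannot simply be omitted. They are not necessary, however: our necessary and sufficient condition concerns $\Tc_c$, and we do not have one that is stated on $c$ alone.

Let us comment on the method. The use of Choquet's capacitability theorem goes back to Kellerer, and Kr\v{s}ek and Pammer \cite{KP24} combined it with almost sure limits of convex combinations in adapted transport. It also underlies the duality between moduli and plans of Ambrosio, Di Marino and Savar\'e \cite{ADS15}. Related separation theorems for measure-convex sets of measures are due to Mokobodzki (see \cite{Tal81} and \cite[Chapter XI]{DM83}), and we claim no novelty for Theorem \ref{thm:general} when the weight is constant and $c$ takes only the values $0$ and $\infty$.

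The obstacle in our setting is that an almost everywhere limit of integrable potentials need not satisfy the dual constraint. Accordingly, the dual functional is not a capacity. This was observed for the modulus of exponent one by Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and Martio \cite{HKMM21}. We get around it by imposing the constraint only on those $p$ that integrate an auxiliary function, which is allowed to vary with the potential. The modified functional is continuous along increasing sequences, and this is enough for Choquet's argument.

The paper is organized as follows. Section \ref{sec:results} contains the definitions, the three theorems and some particular cases. Section \ref{sec:gaps} presents the two duality gaps. Section \ref{sec:entropy} gives an application to transport-entropy inequalities. Theorems \ref{thm:general} and \ref{thm:attain} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:finite} in Section \ref{sec:finite}.

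\section{Measurable transport costs and duality}\label{sec:results}

\subsection{Notations}
The spaces $X$ and $Y$ are Polish, $\mu\in\Pc(X)$ and $\nu\in\Pc(Y)$. We give $\Pc(Y)$ the $\sigma$-field generated by the maps $p\mapsto p(A)$, which is the Borel $\sigma$-field of the weak topology, and we set $Z=X\times\Pc(Y)$. We write $m(\varphi)=\int\varphi\,dm$, and $\|m\|$ for the total mass of $|m|$. A \emph{weight} is a Borel function $w:Y\to[0,\infty]$. We put
\[
\Pc_w(Y)=\{p\in\Pc(Y)\ ;\ p(w)<\infty\},\qquad \|m\|_w=\int w\,d|m|.
\]

\subsection{Cost functions and the primal and dual problems}
A \emph{cost function} is a Borel map $c:Z\to[0,\infty]$. A cost given only on $X\times\Pc_w(Y)$ is extended by $+\infty$. For a probability measure $\pi(dxdy)=\mu(dx)p_x(dy)$ we set $I_c[\pi]=\int c(x,p_x)\,\mu(dx)$. Then $\Tc_c(\nu|\mu)$ is the infimum of $I_c$ over the set $\Pi(\mu,\nu)$ of couplings.

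To avoid assuming convexity, we also use the randomized problem of \cite{BBP19,ABP21}. For a finite positive measure $P$ on $Z$, let $P_1$ be its marginal on $X$ and let $P_2=\int p\,P(dxdp)$. Define
\[
\Lambda(\mu,\nu)=\{P\ ;\ P_1=\mu,\ P_2=\nu\},\qquad \Tr_c(\nu|\mu)=\inf_{P\in\Lambda(\mu,\nu)}P(c).
\]
Clearly $\Tr_c\le\Tc_c$. Disintegrating $P$ with respect to $x$ shows that $\Tr_c=\Tc_c$ under Jensen's inequality
\begin{equation}\tag{J}\label{J}
c\Big(x,\int p\,Q(dp)\Big)\le\int c(x,p)\,Q(dp),\qquad x\in X,\quad Q\in\Pc(\Pc(Y)).
\end{equation}
If $\nu\in\Pc_w(Y)$, it suffices to have \eqref{J} when $\int p\,Q(dp)\in\Pc_w(Y)$. This is the case for the convex lower semicontinuous costs of \cite{GRST17,BBP19,BPRS25}.

A \emph{potential} is a $\nu$-integrable Borel function $\varphi:Y\to(-\infty,\infty]$. Potentials that agree almost everywhere are not identified. If $|\varphi|\le w$, we set
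\[
R^w_c\varphi(x)=\inf_{p\in\Pc_w(Y)}\{p(\varphi)+c(x,p)\},\qquad\text{and}\qquad R_c\varphi=R_c^{|\varphi|}\varphi .
\]
These functions are universally measurable. Their $\mu$-integral is understood as the supremum of $\mu(f)$ over their integrable Borel minorants $f:X\to[-\infty,\infty)$. If $f$ is such a minorant of $R_c\varphi$, the pair $(f,\varphi)$ is called \emph{admissible}. As in \cite{BPRS25}, the dual value is
\[
\Dc_c(\nu|\mu)=\sup_{\varphi\text{ potential}}\left\{\int R_c\varphi\,d\mu-\nu(\varphi)\right\}=\sup_{(f,\varphi)\text{ admissible}}\{\mu(f)-\nu(\varphi)\}.
\]
Integrating the constraint against $P\in\Lambda(\mu,\nu)$ gives $0\le\Dc_c\le\Tr_c\le\Tc_c$. Taking $\mu=\delta_x$, one sees that \eqref{J} is necessary for $\Dc_c=\Tc_c$ to hold for all marginals. Ordinary convexity does not imply \eqref{J}, as the affine function $p\mapsto1-\sum_yp(\{y\})$ on $\Pc([0,1])$ shows.

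\subsection{The duality theorems}
The first theorem makes no assumption on $c$.

\begin{thm}\label{thm:general}
Let $c$ be a cost function. For every weight $w$ with $\nu(w)<\infty$,
\begin{equation}\label{eq:general}
\max_{|\varphi|\le w}\left\{\int R^w_c\varphi\,d\mu-\nu(\varphi)\right\}=\inf_{\nu'\in\Pc_w(Y)}\big\{\Tr_c(\nu'|\mu)+\|\nu'-\nu\|_w\big\},
\end{equation}
where the maximum runs over potentials. Moreover, $\Dc_c(\nu|\mu)$ is the supremum of \eqref{eq:general} over all such $w$.
\end{thm}

If $w$ is replaced by $Lw$ and $L\to\infty$, the right hand side increases to the lower semicontinuous envelope of $\Tr_c(\,\cdot\,|\mu)$ at $\nu$. This gives the following criterion.

\begin{cor}\label{cor:criterion}
Let $w\ge1$ be a weight and let $\nu\in\Pc_w(Y)$. The identity
\[
\Tr_c(\nu|\mu)=\sup\left\{\int R^w_c\varphi\,d\mu-\nu(\varphi)\ ;\ |\varphi|\le Lw\text{ for some }L>0\right\}
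\]
holds if and only if $\Tr_c(\,\cdot\,|\mu)$ is lower semicontinuous at $\nu$ on $(\Pc_w(Y),\|\cdot\|_w)$.
\end{cor}

The choice $w=1+\gamma(d(x_o,\cdot))$ gives the framework of \cite{GRST17}, with Borel test functions in place of continuous ones. The proofs in \cite{GRST17,BBP19,BPRS25} establish lower semicontinuity of the optimal cost for a weaker topology, so the criterion is met there. For classical costs, an analogous criterion is in \cite{BLS12}.

We now turn to conditions that can be read on $c$.

\begin{defi}
The cost $c$ satisfies $(C)$ if, for all $(x,p)\in Z$, all Borel $g:Y\to[0,\infty)$ and all $\eps>0$, there is $q\in\Pc(Y)$ such that
\[
q\le(1+\eps)p,\qquad q(g)<\infty,\qquad c(x,q)\le c(x,p)+\eps.
\]
It satisfies $(B)$ if there are nonnegative Borel functions $a,b$ with $\mu(a)+\nu(b)<\infty$, and a nondecreasing $h:[0,\infty)\to[0,\infty)$, such that
\[
c(x,p)\le a(x)+p(b)+\int h\Big(\frac{dp}{d\nu}\Big)\,d\nu
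\]
for all $x$ and all $p$ having a bounded density with respect to $\nu$.
\end{defi}

These conditions are implied by the conditions with the same names in \cite{BPRS25}. There, $(C)$ requires that $\limsup_kc(x,p(\,\cdot\,|Y_k))\le c(x,p)$ for Borel sets $Y_k\uparrow Y$, and one takes $Y_k=\{g\le k\}$. In particular, $(C)$ holds for every classical cost, and for every cost that is \emph{upper} semicontinuous in $p$ for the total variation norm.

\begin{thm}\label{thm:attain}
Let $c$ be a cost function satisfying $(C)$.
\begin{enumerate}
\item One has $\Dc_c(\nu|\mu)=\lim_{n\to\infty}\Tr_{c\wedge n}(\nu|\mu)$, and nonnegative potentials suffice in the definition of $\Dc_c$.
\item If $c$ also satisfies $(B)$, then there is a potential $\varphi$ such that
\[
\Tr_c(\nu|\mu)=\Dc_c(\nu|\mu)=\int R_c\varphi\,d\mu-\nu(\varphi)<\infty.
\]
If moreover \eqref{J} holds, this number equals $\Tc_c(\nu|\mu)$. A coupling $\mu(dx)p_x(dy)\in\Pi(\mu,\nu)$ is then optimal if and only if $p_x(\varphi)+c(x,p_x)=R_c\varphi(x)$ for $\mu$-almost all $x$.
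\end{enumerate}
\end{thm}

Thus, under $(B)$ and $(C)$, only the existence of an optimal coupling is lost from \cite[Theorem 1.2]{BPRS25} when semicontinuity is dropped. That loss is unavoidable, as the classical cost $|x-y|+\1_{x=y}$ with $\mu=\nu$ uniform on $[0,1]$ shows.

The last theorem dispenses with $(B)$.

\begin{thm}\label{thm:finite}
Let
\[
c(x,p)=c_0(x,p)+\alpha\Big(\int\omega(x,y)\,p(dy)\Big),
\]
where
\begin{itemize}
\item $c_0$ is a finite cost function satisfying \eqref{J}, and for each $x$ the map $c_0(x,\cdot)$ is uniformly continuous for the total variation norm;
\item $\omega:X\times Y\to[0,\infty]$ is Borel and finite $\mu\otimes\nu$-almost everywhere;
\item $\alpha:[0,\infty)\to[0,\infty)$ is convex, nondecreasing and nonconstant, with $\alpha(\infty)=\infty$.
\end{itemize}
Then, both sides being possibly infinite,
\[
\Tc_c(\nu|\mu)=\sup\left\{\int R_c\varphi\,d\mu-\nu(\varphi)\ ;\ \varphi\text{ bounded and Borel}\right\}.
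\]
\end{thm}

No uniformity in $x$ is asked of $c_0$, and no growth condition is asked of $\alpha$.

\subsection{Particular cases}

\subsubsection{Classical costs}
For $c(x,p)=\int\omega(x,y)\,p(dy)$, Theorem \ref{thm:attain}(2) gives Kellerer's theorem, and Theorem \ref{thm:finite} gives the duality theorem of \cite{BS11}.

\subsubsection{Marton's costs}
In \cite{GRST17}, duality for $\alpha(\int\gamma(d(x,y))\,p(dy))$ is obtained under continuity or semicontinuity assumptions on $\gamma$. By Theorem \ref{thm:finite}, when $\alpha$ is finite, $\gamma\circ d$ may be replaced by any finite Borel function $\omega\ge0$. These costs satisfy $(C)$. So the dual problem is also attained if $\alpha(\omega(x,y))\le a(x)+b(y)$ with $a,b$ integrable.

\subsubsection{Barycentric costs}
Let $c(x,p)=\theta(\int\xi(x,y)\,p(dy))$, with $\theta:\R^m\to[0,\infty)$ convex and $\xi:X\times Y\to\R^m$ Borel. If $\xi(x,\cdot)$ is bounded for each $x$, Theorem \ref{thm:finite} applies with $c_0=c$. Suppose instead that $|\xi|+\theta(\xi)\le a(x)+b(y)$ with $a,b$ finite and integrable, and define $c$ on $X\times\Pc_b(Y)$. Then $(B)$ follows from Jensen's inequality and $(C)$ from dominated convergence, so Theorem \ref{thm:attain} gives duality and attainment.

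\section{Two examples of duality gaps}\label{sec:gaps}

Both examples use small shifts of the diagonal, as does Kellerer's example of a classical cost with infinite values (see \cite[Example 1.1]{BLS12}). Let $\TT=\R/\mathbb Z$, with Lebesgue measure $\lambda$, and let $Y$ be the disjoint union of $\TT$ and of the discrete space $\N^*=\{1,2,\dots\}$. Put
\[
\nu=\frac12\lambda+\sum_{k\ge1}2^{-k-1}\delta_k .
\]
By Theorem \ref{thm:general}, $\Dc_c(\nu|\mu)=0$ as soon as there are measures $\nu_n$ such that
\begin{equation}\label{eq:approx}
\Tc_c(\nu_n|\mu)\to0\qquad\text{and}\qquad\|\nu_n-\nu\|_w\to0\quad\text{for every $\nu$-integrable weight $w$.}
\end{equation}

\subsection{A bounded cost}

\begin{prop}\label{prop:gap1}
Let $X=\TT$, $\mu=\lambda$ and $c=c_1+c_2$, where
\[
c_1(x,p)=\sup_{k\ge1}\Big[1-2p\big([x,x+2^{-k}]\big)-2^kp(\{k\})\Big]^+,\qquad c_2(x,p)=2p(\{x\}).
\]
Then $\Dc_c(\nu|\mu)=0$ and $\Tc_c(\nu|\mu)\ge1/2$.
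\end{prop}

\begin{proof}
For $\pi\in\Pi(\mu,\nu)$ and $k\ge1$, the equality $2^k\nu(\{k\})=1/2$ gives
\[
I_c[\pi]\ge\frac12-2\pi\big(\{(x,y)\ ;\ y\in(x,x+2^{-k}]\}\big).
\]
These sets decrease to the empty set, so $I_c[\pi]\ge1/2$.

For $n\ge2$, let $m_n=\sum_{k\ge n}2^{-k-1}\delta_k-2^{-n}\delta_1$, a signed measure of total mass zero, and let
\[
p_x=\frac12\delta_{x+2^{-n}}+\nu|_{\N^*}+m_n\in\Pc(Y).
\]
We have $2p_x([x,x+2^{-k}])=1$ for $k<n$, and $2^kp_x(\{k\})=1$ for $k\ge n$. Hence $c(x,p_x)=0$. The second marginal is $\nu_n=\nu+m_n$, and \eqref{eq:approx} holds.
\end{proof}

Here $c_1$ is bounded, jointly lower semicontinuous and convex in $p$, while $c_2$ is a bounded classical cost. Duality holds for each of them and fails for their sum. The cost $c$ satisfies \eqref{J} and $(B)$, so $(C)$ cannot be omitted from Theorem \ref{thm:attain}(2). Nor can it be replaced by the requirement that $c(x,\cdot)$ be a supremum of maps $p\mapsto p(\phi)$ with $\phi$ bounded and Borel.

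\subsection{A finite cost that is continuous in total variation}

\begin{prop}\label{prop:gap2}
Let $X=Y$ and $\mu=\nu$. For $x\in\TT$ and $k\in\N^*$, let
\[
c(x,p)=1-\sum_{n\ge1}\min\big(p(\{x+2^{-n}\}),\,2^np(\{n\})\big),\qquad c(k,p)=2^kp(Y\setminus\{k\}).
\]
Then $\Dc_c(\nu|\mu)=0$ and $\Tc_c(\nu|\mu)=1/2$.
\end{prop}

\begin{proof}
Let $\pi\in\Pi(\mu,\nu)$, $s_n=\pi(\TT\times\{n\})$ and $s=\sum_n2^ns_n$. The contribution of $\TT$ to $I_c[\pi]$ is at least $(1/2-s)^+$. Since $\mu(\{n\})=\nu(\{n\})$, we have $\pi(\{n\}\times(Y\setminus\{n\}))\ge s_n$. So the contribution of $\N^*$ is at least $s$. Thus $I_c[\pi]\ge1/2$, with equality for the identity coupling.

Now fix $n$, and take $p_k=\delta_k$ and $p_x=(1-2^{-n})\delta_{x+2^{-n}}+2^{-n}\delta_n$. The cost is $2^{-n-1}$ and the second marginal is $\nu_n=\nu+2^{-n-1}(\delta_n-\lambda)$. Since $\|\nu_n-\nu\|_w=w(n)\nu(\{n\})+2^{-n-1}\lambda(w)$, \eqref{eq:approx} holds.
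\end{proof}

This cost satisfies \eqref{J}. Each $c(x,\cdot)$ is bounded and continuous in total variation, because the $n$-th term of the series is continuous and at most $p(\{x+2^{-n}\})$. So $(C)$ holds. Furthermore, $a(x)=\sup_pc(x,p)$ satisfies $\mu(a>t)\le1/t$. Hence the integrability of $a$ in $(B)$ cannot be weakened to a weak $L^1$ bound, and the word ``uniformly'' cannot be removed from Theorem \ref{thm:finite}.

\section{Transport-entropy inequalities: dual formulation}\label{sec:entropy}

In \cite[Section 4]{GRST17}, the criterion of Bobkov and G\"otze \cite{BG99} is extended to the general costs for which duality holds. Under $(C)$ and \eqref{J}, duality may fail, but the criterion remains true. We write $H$ for the relative entropy.

\begin{prop}
Let $X=Y$, let $c$ satisfy $(C)$ and \eqref{J}, and let $a_1,a_2>0$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
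\item $\Tc_c(\nu_1|\nu_2)\le a_1H(\nu_1|\mu)+a_2H(\nu_2|\mu)$ for all $\nu_1,\nu_2\in\Pc(X)$.
\item For every Borel $\varphi:X\to[0,\infty]$ with $\mu(\varphi<\infty)>0$,
\[
\Big(\int e^{R_c\varphi/a_2}\,d\mu\Big)^{a_2}\Big(\int e^{-\varphi/a_1}\,d\mu\Big)^{a_1}\le1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
To deduce (ii) from (i), use $\Dc_c\le\Tc_c$ with $\nu_1$ proportional to $e^{-\varphi/a_1}\mu$ and $\nu_2$ proportional to $e^{(R_c\varphi\wedge n)/a_2}\mu$, and let $n\to\infty$.

Assume (ii), and suppose that the right hand side $E$ of (i) is finite. The inequality $\nu_i(\psi)\le H(\nu_i|\mu)+\log\mu(e^\psi)$ and Theorem \ref{thm:attain}(1) give $\Tr_{c\wedge n}(\nu_1|\nu_2)\le E$ for all $n$. Restrict an almost optimal plan to $\{c\le n\}$, with $n$ large. For any $\eps>0$, this gives a positive measure $Q$ on $Z$ with
\[
Q_1\le\nu_2,\qquad Q_2\le\nu_1,\qquad\|Q\|\ge1-\eps,\qquad Q(c)\le E+\eps .
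\]
The remainders $m_1=\nu_1-Q_2$ and $m_2=\nu_2-Q_1$ have a common mass $s\le\eps$. If $s>0$, then
\[
sH\Big(\frac{m_i}s\Big|\mu\Big)\le\int\log^+\frac{d\nu_i}{d\mu}\,dm_i+s\log\frac1s .
\]
This bound tends to $0$ with $s$, uniformly over $m_i\le\nu_i$. We can therefore repeat the construction on the normalized remainders, and iterate with values of $\eps$ decreasing fast enough. The sum of the resulting measures belongs to $\Lambda(\nu_2,\nu_1)$, and its cost exceeds $E$ by as little as we wish. Together with \eqref{J}, this proves (i).
\end{proof}

\section{Capacitability and duality}\label{sec:proofs}

\subsection{Classical tools}
We use the following results.

\emph{Koml\'os' theorem} \cite{Kom67}. If $(h_n)$ is bounded in $L^1$ of a finite measure, there are finite convex combinations $\tilde h_n$ of $h_n,h_{n+1},\dots$ that converge almost everywhere to an integrable function. We call them \emph{forward convex combinations}.

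\emph{The minimax theorem} \cite{Fan53}. Let $K$ be a compact convex set and $K'$ a convex set. If $L:K\times K'\to\R$ is affine in each variable and lower semicontinuous in the first, then $\min_K\sup_{K'}L=\sup_{K'}\min_KL$.

\emph{Projection and selection} \cite[Propositions 7.47 and 7.50]{BeSh78}. A function $V$ is upper semianalytic if the sets $\{V>t\}$ are analytic; it is then universally measurable. If $F\ge0$ is Borel on a product of two standard Borel spaces, then $-\inf_{z'}F(\,\cdot\,,z')$ is upper semianalytic. For each $\eps>0$, there is a universally measurable map $s$ with $F(z,s(z))\le\inf_{z'}F(z,z')+\eps$ for all $z$.

\subsection{Almost admissible pairs}
In this section a \emph{pair} $(f,\varphi)$ consists of a $\mu$-integrable Borel function $f:X\to[-\infty,\infty)$ and a potential $\varphi$. We set $\mathcal J(f,\varphi)=\mu(f)-\nu(\varphi)$.

\begin{defi}
Let $c:Z\to[-\infty,\infty]$ be any function. A pair $(f,\varphi)$ is \emph{almost admissible} for $c$ if there is a weight $g\ge|\varphi|$, finite $\nu$-almost everywhere, such that
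\[
f(x)\le p(\varphi)+c(x,p),\qquad x\in X,\quad p\in\Pc_g(Y).
\]
We call $g$ a \emph{gauge} of the pair.
\end{defi}

The gauge is not required to be integrable. This is what makes the notion stable under limits.

\begin{lem}\label{lem:closure}
Let $c_n$ decrease pointwise to $c$, and let $(f_n,\varphi_n)$ be almost admissible for $c_n$. Assume that these pairs are bounded in $L^1(\mu)\times L^1(\nu)$, and that $(f_n^+)$ and $(\varphi_n^-)$ are uniformly integrable. Then there is an almost admissible pair $(f,\varphi)$ for $c$ with
\[
\mathcal J(f,\varphi)\ge\liminf_n\mathcal J(f_n,\varphi_n).
\]
If $f_n\le0\le\varphi_n$ for all $n$, then one can take $f\le0\le\varphi$.
\end{lem}

\begin{proof}
A finite convex combination of pairs with indices at least $n$ is almost admissible for $c_n$, with the sum of the gauges as a gauge. Forward convex combinations preserve the other assumptions and do not decrease $\liminf\mathcal J$. By Koml\'os' theorem on the disjoint union of $X$ and $Y$, we may thus assume that $f_n$ and $\varphi_n$ converge almost everywhere to integrable functions.

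Let $f$ and $\varphi$ be the limits wherever these exist and are finite. Elsewhere put $f=-\infty$ and $\varphi=+\infty$. Fatou's lemma gives the inequality for $\mathcal J$.

Let $g_n$ be a gauge of $(f_n,\varphi_n)$, and choose $\eps_n>0$ with $\nu(\eps_ng_n>2^{-n})\le2^{-n}$. By the Borel--Cantelli lemma,
\[
g=|\varphi|+\sup_n|\varphi_n|+\sum_n\eps_ng_n
\]
is finite $\nu$-almost everywhere. If $p(g)<\infty$, then $f_n(x)\le p(\varphi_n)+c_n(x,p)$ for all $n$ and $x$. Moreover $\varphi_n\to\varphi$ $p$-almost everywhere, with domination by $g$. Letting $n\to\infty$ gives $f(x)\le p(\varphi)+c(x,p)$.
\end{proof}

The next result is the main step. For a universally measurable $V:Z\to[0,\infty]$, put $S(V)=\sup\{P(V)\ ;\ P\in\Lambda(\mu,\nu)\}$.

\begin{prop}\label{prop:capacity}
Let $V:Z\to[0,\infty]$ be upper semianalytic, with $S(V)<\infty$. Then there is an almost admissible pair $(f,\varphi)$ for $-V$ such that $f\le0\le\varphi$ and $\mathcal J(f,\varphi)\ge-S(V)$.
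\end{prop}

\begin{proof}
The statement is invariant under Borel isomorphisms of $X$ and $Y$. By \cite[Theorem 15.6]{Kec95} we may assume that $X$ and $Y$ are compact metric spaces. Then $Z$ and $\Lambda(\mu,\nu)$ are compact. For an arbitrary $U:Z\to[0,\infty]$, define
\[
\Gamma(U)=\inf\{-\mathcal J(f,\varphi)\ ;\ (f,\varphi)\text{ almost admissible for }-U,\ f\le0\le\varphi\}\in[0,\infty].
\]
The functional $\Gamma$ is nondecreasing. For the pairs in this infimum, $-\mathcal J(f,\varphi)=\|f\|_{L^1(\mu)}+\|\varphi\|_{L^1(\nu)}$. So Lemma \ref{lem:closure} shows that the infimum is attained when it is finite, and that
\begin{equation}\label{eq:up}
U_n\uparrow U\quad\Longrightarrow\quad\Gamma(U_n)\uparrow\Gamma(U).
\end{equation}
It remains to prove $\Gamma(V)\le S(V)$. By \eqref{eq:up}, we may assume $V\le M$ for some constant $M$.

\emph{Step 1: upper semicontinuous functions.} Let $U\ge0$ be bounded and upper semicontinuous. Apply the minimax theorem, with signs reversed, to
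\[
\int\big(U(x,p)+f(x)-p(\varphi)\big)\,P(dxdp)-\mathcal J(f,\varphi),\qquad P\in\Pc(Z),\quad(f,\varphi)\in C(X)\times C(Y).
\]
It shows that the supremum $S(U)$ is attained and that
\[
S(U)=\inf_{f,\varphi}\Big\{\max_{(x,p)\in Z}\big(U(x,p)+f(x)-p(\varphi)\big)-\mathcal J(f,\varphi)\Big\}.
\]
Adding a constant to $f$, we may restrict the infimum to pairs for which the maximum is $0$. Since $U\ge0$, such a pair satisfies $\max f\le\min\varphi$. Subtracting $\min\varphi$ from both functions gives $f\le0\le\varphi$. Hence $\Gamma(U)\le S(U)$.

\emph{Step 2: Choquet's argument} (compare \cite[Theorem 30.13]{Kec95}). For $B\subset Z\times[0,M]$, let $U_B(z)=\sup\{s\ ;\ (z,s)\in B\}$, with $\sup\emptyset=0$. The set $A=\{(z,s)\ ;\ 0\le s<V(z)\}$ is analytic and $U_A=V$. We may assume $A\neq\emptyset$, so that $A=\Theta(\N^\N)$ for a continuous map $\Theta$.

Fix $t<\Gamma(V)$. By \eqref{eq:up}, we can choose integers $k_1,k_2,\dots$ successively so that the sets
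\[
N_n=\{(i_j)_{j\ge1}\in\N^\N\ ;\ i_j\le k_j\text{ for all }j\le n\}
\]
satisfy $\Gamma(U_{\Theta(N_n)})>t$. Let $K_n$ be the closure of $\Theta(N_n)$. Any sequence whose $n$-th term lies in $N_n$ has a convergent subsequence in $\N^\N$. It follows that $\bigcap_nK_n\subset A$.

Since the $K_n$ are compact and decreasing, the functions $U_{K_n}$ are upper semicontinuous and decrease to $U_{\bigcap K_n}\le V$. By Step 1 there are $P^n\in\Lambda(\mu,\nu)$ with $P^n(U_{K_n})>t$. Let $P\in\Lambda(\mu,\nu)$ be a cluster point of $(P^n)$. For each $m$ we have $P^n(U_{K_m})>t$ when $n\ge m$, whence $P(U_{K_m})\ge t$. Letting $m\to\infty$ gives $P(V)\ge t$. Thus $S(V)\ge\Gamma(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $|\varphi|\le w$, $\nu'\in\Pc_w(Y)$ and $P\in\Lambda(\mu,\nu')$. Then $p\in\Pc_w(Y)$ for $P$-almost all $(x,p)$, and so
\[
\int R^w_c\varphi\,d\mu-\nu(\varphi)\le P(c)+(\nu'-\nu)(\varphi)\le P(c)+\|\nu'-\nu\|_w .
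\]
Denote by $\ell$ the right hand side of \eqref{eq:general}. We must find $\varphi$ whose dual value is at least $\ell$. If $\int R^w_cw\,d\mu=\infty$, take $\varphi=w$. Otherwise, choose a $\mu$-integrable Borel function $a:X\to[0,\infty]$ with $a\ge R^w_cw$ everywhere.

\emph{Step 1: regularization of the cost.} On $Z_0=\{a<\infty\}\times\Pc_w(Y)$, which carries every $P\in\Lambda(\mu,\nu)$, set
\[
c_w(x,p)=\inf_{q\in\Pc_w(Y)}\{c(x,q)+\|p-q\|_w\}\le a(x)+p(w).
\]
The map $(p,q)\mapsto\|p-q\|_w$ is Borel. Indeed, it is the supremum of $(p-q)(w\1_A-w\1_{A^c})$ over $A$ in a countable generating algebra. Hence $-c_w$ is upper semianalytic.

Let $P\in\Lambda(\mu,\nu)$, and let $q(x,p)$ be a universally measurable $\eps$-optimal selection for $c_w$. The image of $P$ under $(x,p)\mapsto(x,q(x,p))$ belongs to $\Lambda(\mu,\nu')$, where $\nu'=\int q\,dP$ satisfies $\|\nu'-\nu\|_w\le\int\|q-p\|_w\,dP$. Therefore $P(c_w)+\eps\ge\ell$, and so $P(c_w)\ge\ell$.

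\emph{Step 2: an almost admissible pair.} Let $V=a(x)+p(w)-c_w(x,p)$ on $Z_0$, and $V=0$ elsewhere. By Step 1, $S(V)\le\mu(a)+\nu(w)-\ell$. Let $(f_1,\varphi_1)$ be given by Proposition \ref{prop:capacity}, with gauge $g_1$. Put $g=g_1+w$ and $Y_0=\{g<\infty\}$. Define $\psi=\varphi_1-w$ on $Y_0$. Define $f=f_1+a$ on $\{a<\infty\}$, and $f=-\infty$ elsewhere. Then $\mu(f)-\nu(\psi)\ge\ell$ and
\begin{equation}\label{eq:psi}
f(x)\le p(\psi)+c(x,q)+\|p-q\|_w,\qquad x\in X,\quad p\in\Pc_g(Y),\quad q\in\Pc_w(Y).
\end{equation}

\emph{Step 3: removing the gauge.} Let $m=\inf_{Y_0}\varphi_1\ge0$. Put $\varphi=\min(\psi,w+m)$ on $Y_0$ and $\varphi=w+m$ elsewhere, so that $|\varphi-m|\le w$. Given $q\in\Pc_w(Y)$, $z\in Y_0$ and $N\ge1$, let
\[
E_N=\{g>N\}\cup\{y\in Y_0\ ;\ \psi(y)>w(y)+m\},\qquad p=q|_{Y\setminus E_N}+q(E_N)\delta_z .
\]
Then $p\in\Pc_g(Y)$ and $\psi=\varphi$ outside $E_N$. Thus \eqref{eq:psi} gives
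\[
f(x)\le c(x,q)+\int_{Y\setminus E_N}\varphi\,dq+\int_{E_N}\big(w+\varphi_1(z)\big)\,dq .
\]
Take the infimum over $z$, and let $N\to\infty$. Since $\varphi=w+m$ on $\bigcap_NE_N$, we obtain $f(x)\le c(x,q)+q(\varphi)$. As $\varphi\le\psi$ $\nu$-almost everywhere, the potential $\varphi-m$ has dual value at least $\ell$. This proves \eqref{eq:general}.

\emph{Step 4: the value of $\Dc_c$.} Taking $w=|\varphi|$ shows that $\Dc_c$ is at most the supremum of \eqref{eq:general}. Conversely, let $|\varphi|\le w$, and let $\varphi_N$ equal $\varphi$ on $\{w\le N\}$ and $w$ elsewhere. Then $\varphi_N\ge\varphi$, and $\varphi_N$ is $p$-integrable exactly when $p\in\Pc_w(Y)$. So $R_c\varphi_N\ge R^w_c\varphi$, while $\nu(\varphi_N)\to\nu(\varphi)$. \qed

\subsection{Proof of Theorem \ref{thm:attain}}
Condition $(C)$ enters only through the next lemma.

\begin{lem}\label{lem:C}
Let $c$ satisfy $(C)$, and let $(f,\varphi)$ be almost admissible for $c$ with gauge $g$. If $\varphi$ is changed to $+\infty$ on the $\nu$-null set $\{g=\infty\}$, the pair becomes admissible.
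\end{lem}

\begin{proof}
If the modified $\varphi$ is $p$-integrable, then $g<\infty$ $p$-almost everywhere. Condition $(C)$, applied to $g\1_{g<\infty}$, gives $q_k\in\Pc_g(Y)$ with $q_k\le(1+1/k)p$ and $c(x,q_k)\le c(x,p)+1/k$. Thus $f(x)\le q_k(\varphi)+c(x,p)+1/k$. The densities $dq_k/dp$ are at most $2$ and tend to $1$ in $L^1(p)$, so $q_k(\varphi)\to p(\varphi)$.
\end{proof}

\begin{proof}[Proof of (1)]
Apply Proposition \ref{prop:capacity} to $V=n-c\wedge n$. The pair $(f+n,\varphi)$ is almost admissible for $c\wedge n$, hence for $c$. It satisfies $\varphi\ge0$ and $\mathcal J(f+n,\varphi)\ge n-S(V)=\Tr_{c\wedge n}(\nu|\mu)$. By Lemma \ref{lem:C}, $\Dc_c\ge\Tr_{c\wedge n}$.

Conversely, if $(f,\varphi)$ is admissible and $\varphi$ is $p$-integrable, then
\[
f(x)-p(\varphi)\le c(x,p)\wedge n+(f(x)-n/2)^++p\big((\varphi^--n/2)^+\big).
\]
Integrate against $P\in\Lambda(\mu,\nu)$. The integrals of the last two terms do not depend on $P$ and tend to $0$. Hence $\mathcal J(f,\varphi)\le\lim_n\Tr_{c\wedge n}(\nu|\mu)$.
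\end{proof}

\begin{proof}[Proof of (2)]
Put $t=\Dc_c(\nu|\mu)$. The plan $\mu\otimes\delta_\nu$ and $(B)$ show that $t<\infty$.

\emph{Absence of a gap.} By (1), there are $P^n\in\Lambda(\mu,\nu)$ with $P^n(c\wedge n)\le t+1/n$. Let $Q^n$ be the restriction of $P^n$ to $\{c\le n\}$. Then $\|Q^n\|\to1$ and $Q^n(c)\le t+1/n$. Fix $\eta\in(0,1)$ and set
\[
\mu_n=\mu-(1-\eta)Q^n_1,\qquad\nu_n=\nu-(1-\eta)Q^n_2 .
\]
These positive measures are dominated by $\mu$ and $\nu$, and have a common mass $s_n\ge\eta$. They converge in total variation to $\eta\mu$ and $\eta\nu$. The probability measure $r_n=\nu_n/s_n$ thus has a density with respect to $\nu$ that is at most $1/\eta$ and tends to $1$ in measure. The plan $(1-\eta)Q^n+\mu_n\otimes\delta_{r_n}$ belongs to $\Lambda(\mu,\nu)$, so $(B)$ gives
\[
\Tr_c(\nu|\mu)\le t+\frac1n+\mu_n(a)+\nu_n(b)+s_n\int h\Big(\frac{dr_n}{d\nu}\Big)d\nu .
\]
Letting $n\to\infty$ yields $\Tr_c(\nu|\mu)\le t+\eta(\mu(a)+\nu(b)+h(2))$. As $\eta$ is arbitrary, $\Tr_c(\nu|\mu)=t$.

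\emph{Attainment.} Here we follow the uniform integrability argument of \cite{BPRS25}. Take admissible pairs $(f_n,\varphi_n)$ with $\nu(\varphi_n)=0$, $\mu(f_n)\ge-1$ and $\mu(f_n)\to t$. The constraint at $p=\nu$ gives $f_n\le a+\nu(b)+h(1)$. So $(f_n)$ is bounded in $L^1(\mu)$ and $(f_n^+)$ is uniformly integrable.

Let $K\ge1$, and let $E$ be a Borel set with $K\nu(E)\le1$. Use the constraint at $p=(1-K\nu(E))\nu+K\nu|_E$ together with $(B)$, and integrate in $x$. This gives
\[
-\int_E\varphi_n\,d\nu\le\frac{1+\mu(a)+\nu(b)+h(1)}K+\int_Eb\,d\nu+\frac{h(1+K)}K\,\nu(E).
\]
With $K=1$ and $E=\{\varphi_n<0\}$, we see that $(\varphi_n)$ is bounded in $L^1(\nu)$. Choosing first $K$ large and then $\nu(E)$ small shows that $(\varphi_n^-)$ is uniformly integrable. Lemmas \ref{lem:closure} and \ref{lem:C} now provide an admissible pair $(f,\varphi)$ with $\mathcal J(f,\varphi)\ge t$.

Finally, let $\pi=\mu(dx)p_x(dy)\in\Pi(\mu,\nu)$. The function $p_x(\varphi)+c(x,p_x)-R_c\varphi(x)$ is nonnegative almost everywhere and has integral $I_c[\pi]-t$. The last assertion follows.
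\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

The cost satisfies \eqref{J}. By Corollary \ref{cor:criterion} with $w=1$, we have to show that $\Tc_c(\,\cdot\,|\mu)$ is lower semicontinuous at $\nu$ in total variation. We do so by turning almost correct couplings into exact ones. A \emph{subcoupling} of $(\mu,\nu)$ is a positive measure on $X\times Y$ whose marginals are dominated by $\mu$ and $\nu$.

\subsection{Completing subcouplings}

\begin{lem}\label{lem:onestep}
Let $\rho$ be a finite positive measure on $X\times Y$ with $\mu\otimes\nu\ll\rho$, and let $\delta\in(0,1)$. There is $\eps>0$ with the following property. If $\sigma,\sigma'$ are subcouplings and $\|\sigma\|\ge1-\eps$, then there are a subcoupling $\sigma''$ and a positive measure $\tau\le\sigma'$ such that
\[
\sigma''\le\sigma+\rho+\tau,\qquad\|\tau\|\le\delta,\qquad\|\sigma''\|\ge\|\sigma'\| .
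\]
\end{lem}

\begin{proof}
By absolute continuity, there is $\eps>0$ such that $\rho(A\times B)\ge\eps$ whenever $\mu(A),\nu(B)\ge\delta/2$. Put $\kappa=\sigma+\rho$. For such $A$ and $B$,
\begin{equation}\label{eq:hall}
\kappa(A\times B)\ge\|\sigma\|-\mu(A^c)-\nu(B^c)+\eps\ge\mu(A)+\nu(B)-1 .
\end{equation}
Complete $\sigma'$ to a coupling $\pi^0\ge\sigma'$ by adding the normalized product of the missing marginals. Consider
\[
m=\min\{\|\pi_2\|\ ;\ 0\le\pi_1\le\kappa,\ 0\le\pi_2\le\pi^0,\ \pi_1+\pi_2\in\Pi(\mu,\nu)\}.
\]
The densities of $\pi_1$ and $\pi_2$ range over weakly compact convex subsets of $L^2(\kappa)$ and $L^2(\pi^0)$. Writing $(f\ominus g)(x,y)=f(x)-g(y)$, the minimax theorem gives
\[
m=\sup\big\{\mu(f)-\nu(g)-\kappa\big((f\ominus g)^+\big)-\pi^0\big((f\ominus g-1)^+\big)\big\},
\]
the supremum being over bounded Borel functions $f$ and $g$. We claim that $m\le\delta$.

Given $f$ and $g$, choose $t_0,t_1$ with
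\[
\mu(f>t_1)\le\delta/2\le\mu(f\ge t_1),\qquad\nu(g<t_0)\le\delta/2\le\nu(g\le t_0).
\]
If $t_0>t_1$, replace $t_0$ by $t_1$; the bound $\nu(g<t_0)\le\delta/2$ is preserved. Let $f',g'$ be the truncations of $f,g$ to $[t_0,t_1]$, and let $f''=f-f'$ and $g''=g-g'$. By \eqref{eq:hall},
\[
\mu(f')-\nu(g')=\int_{t_0}^{t_1}\big(\mu(f>t)+\nu(g\le t)-1\big)\,dt\le\int_{t_0}^{t_1}\kappa(\{f>t\}\times\{g\le t\})\,dt\le\kappa\big((f\ominus g)^+\big).
\]
Next, $f''\ominus g''\le(f\ominus g)^+\le(f\ominus g-1)^++1$, and $f''\ominus g''$ can be positive only where $f>t_1$ or $g<t_0$. Hence
\[
\mu(f'')-\nu(g'')=\pi^0(f''\ominus g'')\le\pi^0\big((f\ominus g-1)^+\big)+\delta .
\]
Adding the last two displays proves the claim.

For a minimizer $(\pi_1,\pi_2)$, take $\tau=\pi_2\wedge\sigma'$ and $\sigma''=\pi_1+\tau$. Since $\pi_2-\tau\le\pi^0-\sigma'$, we have $\|\sigma''\|\ge\|\sigma'\|$.
\end{proof}

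\begin{lem}\label{lem:complete}
Let $\rho$ be as above, let $\delta_j\in(0,1)$ for $j\ge1$, and let $\sigma^n$ be subcouplings with $\|\sigma^n\|\to1$. For every large $n$, there are $\pi\in\Pi(\mu,\nu)$, indices $n_j$ and positive measures $\tau_j\le\sigma^{n_j}$ such that
\[
\pi\le\sigma^n+\rho+\sum_{j\ge1}\tau_j,\qquad\|\tau_j\|\le\delta_j .
\]
\end{lem}

\begin{proof}
We may assume $\sum_j\delta_j<\infty$. Let $\eps_j$ be given by Lemma \ref{lem:onestep} for $2^{-j}\rho$ and $\delta_j$. Decreasing these numbers if necessary, assume $\eps_j\to0$. Start from $\gamma_0=\sigma^n$, where $\|\sigma^n\|\ge1-\eps_1$, and choose $n_j$ with $\|\sigma^{n_j}\|\ge1-\eps_{j+1}$. Lemma \ref{lem:onestep} gives, by induction, subcouplings
\[
\gamma_j\le\gamma_{j-1}+2^{-j}\rho+\tau_j,\qquad\|\gamma_j\|\ge1-\eps_{j+1}.
\]
The positive parts of $\gamma_j-\gamma_{j-1}$ have summable masses. Since $\|\gamma_j\|$ converges, so do the negative parts. Thus $\gamma_j$ converges in total variation to a subcoupling $\pi$ of mass one, which is a coupling.
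\end{proof}

\subsection{Lower semicontinuity of the optimal cost}
For a positive measure $\sigma(dxdy)=\mu(dx)\sigma_x(dy)$, write $u_\sigma(x)=\int\omega(x,y)\,\sigma_x(dy)$. The functions
\[
M(x)=\sup_pc_0(x,p),\qquad\varpi(x,s)=\sup_{\|p-q\|\le s}|c_0(x,p)-c_0(x,q)|
\]
are upper semianalytic in $x$. By assumption $\varpi(x,s)\to0$ as $s\to0$. Subdividing segments of $\Pc(Y)$ then shows that $M(x)<\infty$.

We say that a sequence $(\pi^n,\sigma^n)$ is \emph{adapted} to $(\mu,\nu)$ if:
\begin{itemize}
\item $\pi^n$ is a probability measure with first marginal $\mu$;
\item $\sigma^n\le\pi^n$ is a subcoupling of $(\mu,\nu)$, and $\|\sigma^n\|\to1$;
\item $\sup_n\int_{\omega>L}\omega\,d\sigma^n\to0$ as $L\to\infty$.
\end{itemize}

\begin{lem}\label{lem:bounded}
Let $(\pi^n,\sigma^n)$ be adapted to $(\mu,\nu)$. Suppose that $M\le K$ and $\sup_nu_{\pi^n}\le K$ $\mu$-almost everywhere, for some constant $K$. Then $\Tc_c(\nu|\mu)\le\liminf_nI_c[\pi^n]$.
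\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$ and let $\rho=\eta(1+\omega)^{-1}\mu\otimes\nu$. Then $\mu\otimes\nu\ll\rho$, $\|\rho\|\le\eta$ and $u_\rho\le\eta$. Choose $\theta_j>0$ with
\[
\sum_{j\ge1}\frac{2^j\theta_j}\eta\Big(1+\alpha\big((j+1)K+2\big)\Big)\le\eta .
\]
By the last property of adapted sequences, there are $\delta_j\in(0,\eta2^{-j})$ such that $\tau(\omega)\le\theta_j$ whenever $\|\tau\|\le\delta_j$ and $0\le\tau\le\sigma^n$ for some $n$. For $n$ large, let $\pi$ and $\tau_j$ be given by Lemma \ref{lem:complete}. Then
\[
u_\pi\le u_{\pi^n}+\eta+\sum_ju_{\tau_j},\qquad u_{\tau_j}\le K .
\]
The sets $E_j=\{u_{\tau_j}>\eta2^{-j}\}$ satisfy $\mu(E_j)\le2^j\theta_j/\eta$, so almost every $x$ lies in finitely many of them. If $x$ lies in none, then $u_\pi(x)\le u_{\pi^n}(x)+2\eta$. If $E_j$ is the last one containing $x$, then $u_\pi(x)\le(j+1)K+2$. With $A$ the Lipschitz constant of $\alpha$ on $[0,K+2]$, we get
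\[
\int\alpha(u_\pi)\,d\mu\le\int\alpha(u_{\pi^n})\,d\mu+2A\eta+\eta .
\]
Moreover $(\pi-\pi^n)^+\le\rho+\sum_j\tau_j$, so $\int\|\pi_x-\pi^n_x\|\,\mu(dx)=\|\pi-\pi^n\|\le4\eta$. By Markov's inequality,
\[
I_{c_0}[\pi]\le I_{c_0}[\pi^n]+\int\varpi(x,\sqrt\eta)\,\mu(dx)+4K\sqrt\eta .
\]
The error terms do not depend on $n$. They tend to $0$ with $\eta$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\|\nu_n-\nu\|\to0$, and let $\pi^n\in\Pi(\mu,\nu_n)$ satisfy $I_c[\pi^n]\le t<\infty$. We must show that $\Tc_c(\nu|\mu)\le t$.

\emph{Step 1: an adapted sequence.} We use the argument of the biting lemma. Since $\alpha$ grows at least linearly, $\sup_n\pi^n(\omega)<\infty$. After extracting a subsequence, $\ell_j=\lim_n\int_{\omega\le j}\omega\,d\pi^n$ exists for every integer $j$, and $\ell_j\uparrow\ell<\infty$. Choose integers $L_n\to\infty$ so slowly that $\int_{\omega\le L_n}\omega\,d\pi^n\to\ell$, and put
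\[
\sigma^n=\frac{d(\nu\wedge\nu_n)}{d\nu_n}(y)\,\1_{\{\omega\le L_n\}}\,\pi^n .
\]
This is a subcoupling of mass at least $1-\|\nu_n-\nu\|-\pi^n(\omega)/L_n$. Also $\limsup_n\int_{\omega>j}\omega\,d\sigma^n\le\ell-\ell_j$, and $\omega$ is bounded $\sigma^n$-almost everywhere for each $n$. So $(\pi^n,\sigma^n)$ is adapted to $(\mu,\nu)$. This property and the bound $I_c[\pi^n]\le t$ are preserved by forward convex combinations.

\emph{Step 2: localization in $x$.} By Koml\'os' theorem, we may assume that $u_{\pi^n}$ converges almost everywhere to a finite limit. Up to a null set, $X$ is then a countable disjoint union of Borel sets $X_k$ of positive measure, on each of which $M$ and $\sup_nu_{\pi^n}$ are bounded.

Let $\nu^n_k$ be the second marginal of $\sigma^n|_{X_k\times Y}$. Since $\sum_k\nu^n_k\le\nu$, these measures have densities at most $1$ with respect to $\nu$. Apply Koml\'os' theorem again, to the densities as functions of $(k,y)$. After further forward convex combinations, which preserve the bounds on $X_k$, we may assume that $\nu^n_k\to\nu_k$ in total variation for every $k$. As $\|\sigma^n\|\to1$, we have $\|\nu_k\|=\mu(X_k)$. Together with $\sum_k\nu_k\le\nu$, this gives $\sum_k\nu_k=\nu$.

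\emph{Step 3: gluing.} Fix $k$, and set $\bar\mu_k=\mu|_{X_k}/\mu(X_k)$ and $\bar\nu_k=\nu_k/\mu(X_k)$. Restrict $\pi^n$ and $\sigma^n$ to $X_k\times Y$, multiply the latter by $\frac{d(\nu_k\wedge\nu^n_k)}{d\nu^n_k}(y)$, and divide both by $\mu(X_k)$. The resulting sequence is adapted to $(\bar\mu_k,\bar\nu_k)$, and $\omega$ is finite $\bar\mu_k\otimes\bar\nu_k$-almost everywhere. Lemma \ref{lem:bounded} yields
\[
\mu(X_k)\,\Tc_c(\bar\nu_k|\bar\mu_k)\le\liminf_n\int_{X_k}c(x,\pi^n_x)\,\mu(dx).
\]
Almost optimal couplings for the pieces, weighted by $\mu(X_k)$, add up to a coupling of $\mu$ and $\nu$. By Fatou's lemma for series,
\[
\Tc_c(\nu|\mu)\le\sum_k\mu(X_k)\,\Tc_c(\bar\nu_k|\bar\mu_k)\le\liminf_nI_c[\pi^n]\le t.\qedhere
\]
\end{proof}

\end{document}
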